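# A short proof of Schnell's theorem on Lagrangian fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Lagrangian fibration $\pi\colon M\to B$, Schnell identified the graded de Rham complex of the $i$-th Hodge module in the decomposition theorem with the perverse-graded object of $\mathbf R\pi_*\Omega_M^{n+i}$, as complexes of graded modules over the exterior algebra $\Omega_B$. We give a short proof of this theorem in full generality. The key point is that contraction with the Poisson bivector lowers the perverse filtration, for degree reasons. The proof gives explicit quasi-isomorphisms, also across the singular fibres.

## 1. Introduction

### 1.1. The theorem

Let $M$ be a connected Kähler manifold of dimension $2n$, not necessarily compact, with Kähler form $\omega$ and a closed holomorphic symplectic form $\sigma$. Let $\pi\colon M\to B$ be a Lagrangian fibration: a proper surjective holomorphic map onto a complex manifold of dimension $n$ whose smooth fibres are Lagrangian. Write $\mathcal T$ for the tangent sheaf of $B$, and put $S=\operatorname{Sym}\mathcal T$ and $\Omega_B=\bigoplus_j\Omega^j_B$. Tensor products are over $\mathcal O_B$.

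Filter the right $\mathcal D_M$-module $\Omega_M^{2n}$ with a single jump at $-n$. Let $(\mathcal P_i,F)$ be the $i$-th cohomology of its direct image under $\pi$, and put $N_i=\operatorname{gr}^F\mathcal P_i$. The *perverse–Hodge complexes* are
$$G_{i,k}=\operatorname{gr}^F_{-k}\operatorname{DR}(\mathcal P_i)[-i].$$
Thus $G_{i,k}$ has the term $\operatorname{gr}^F_{-k-r}\mathcal P_i\otimes\bigwedge^r\mathcal T$ in degree $i-r$.

For a local holomorphic $1$-form $\beta$ on $B$, define a holomorphic vector field $v(\beta)$ and a $\bar\partial$-closed $(0,1)$-form $f(\beta)$ by
$$v(\beta)\lrcorner\,\sigma=\pi^*\beta,\qquad f(\beta)=-v(\beta)\lrcorner\,\omega .$$
Wedge product with $f(\beta)$ induces $S$-linear maps $N_i\to N_{i+1}$ (see §3). This is the action of $R^1\pi_*\mathcal O_M$ through Matsushita's map $\beta\mapsto[f(\beta)]$. It is denoted $f(\beta)_1$ in [Sch].

We obtain two complexes of graded $\Omega_B$-modules, both graded by $k$:
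$$\mathrm{Row}_i=\bigoplus_k G_{i,k}[i+k],\qquad \mathrm{Col}_i=\bigoplus_k G_{k,i}[i+k].$$
On $\mathrm{Row}_i$, the form $\beta$ acts by contraction on $\bigwedge\mathcal T$. This complex is the BGG transform of $N_i$. On $\mathrm{Col}_i$, the form $\beta$ acts by $f(\beta)$. Up to shifts, this complex is the associated graded of $\mathbf R\pi_*\Omega_M^{n+i}$ for the perverse filtration. The summands with $|k|>n$ are zero or acyclic, so one may equally sum over $|k|\le n$, as in [Sch].

**Theorem A (Schnell).** *For every $i$, the complexes $\mathrm{Row}_i$ and $\mathrm{Col}_i$ are isomorphic in the derived category $D^b_{\mathrm{coh}}G(\Omega_B)$ of graded $\Omega_B$-modules.*

### 1.2. Previous work

Shen and Yin [SY] conjectured that $G_{i,k}\cong G_{k,i}$ in the derived category of $\mathcal O_B$-modules. They proved several cases, including the case of smooth $\pi$. Maulik, Shen and Yin [MSY] proposed a refinement using Fourier–Mukai transforms.

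Theorem A, which implies the Shen–Yin conjecture, is the main theorem of [Sch]. That paper also proves a relative hard Lefschetz theorem for $\sigma$ and constructs an action of $\mathfrak{sl}_3$. Xin [X] extended the Shen–Yin symmetry to varieties with a symplectic resolution. Schnell's is the only earlier proof of Theorem A that I know.

### 1.3. What is new

We give a new proof of Theorem A, together with the following sharpening. Let $t_1,\dots,t_n$ be local coordinates on $B$, and put $\partial_j=\partial/\partial t_j$.

**Theorem B.** *The operator $Z=\sum_j f(dt_j)\otimes(\partial_j\wedge)$, formed with the Koszul sign rule, is a globally defined morphism of complexes $G_{i,k}\to G_{i+1,k-1}$. For $i\le k$, the map*
$$Z^{k-i}\colon G_{i,k}\longrightarrow G_{k,i}$$
*is a quasi-isomorphism.*

The isomorphism of Theorem A will be a pair of explicit $\Omega_B$-linear quasi-isomorphisms $\mathrm{Row}_i\to W_i\leftarrow\mathrm{Col}_i$, built from $e^Z$. They depend only on $\pi,\sigma,\omega$.

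We start from the same two background theorems as [Sch], recalled in §2. From [Sch] we also borrow the Dolbeault model, the operators $v$ and $f$, and the idea of composing three reflections. No result of that paper is assumed. The following parts of its proof are not needed:

- the BGG equivalence and its compatibility with duality;
- duality, the Cohen–Macaulay property and decomposition by strict support for Hodge modules;
- the amplitude estimates for $G_{i,k}$;
- Deligne's distinguished splitting, and the inductive analysis of operators with respect to it;
- the induction on mapping cones that yields the Lefschetz theorem for $\sigma$.

The main replacements are a degree count (Proposition 2) and an identity between $2\times2$ matrices (Lemma 3).

## 2. Background

### 2.1. The direct image theorem

Let $A^{p,q}$ be the direct image under $\pi$ of the sheaf of smooth $(n+p,n+q)$-forms, and let $A=\bigoplus A^{p,q}$. Write $\alpha_j$ for wedge product with $\pi^*dt_j$. The filtered direct image of $\Omega_M^{2n}$ is represented by the complex $\mathcal C=A\otimes\mathcal D_B$, with filtration and differential
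$$F_m\mathcal C^i=\bigoplus_{p+q=i}A^{p,q}\otimes F_{m+p}\mathcal D_B,\qquad \eta\otimes P\mapsto d\eta\otimes P+\sum_j\alpha_j\eta\otimes\partial_jP .$$
Let $x_j\in S$ be the symbol of $\partial_j$. Then $C=\operatorname{gr}^F\mathcal C=A\otimes S$ is a bounded complex of graded $S$-modules, with
$$C^i_m=\bigoplus_{p+q=i}A^{p,q}\otimes S^{m+p},\qquad d_C=\bar\partial+\sum_jx_j\alpha_j .$$
Put $N=\bigoplus_iN_i[-i]$, a complex with zero differential. Let $L$ be wedge product with $\omega$.

We use the direct image theorem for the constant Hodge module in the following form.

- **(H1)** The complex $(\mathcal C,F)$ is strict: the maps $\mathcal H^i(F_m\mathcal C)\to\mathcal H^i(\mathcal C)=\mathcal P_i$ are injective. Hence $\mathcal H^i(C)=N_i$.
- **(H2)** The map $L^i\colon N_{-i}\to N_i$ is an isomorphism for $i\ge0$.
- **(H3)** In the derived category of graded $S$-modules there is an isomorphism $C\cong N$ inducing the identity on cohomology.

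For (H1) and (H2), see [Sa1, Thm. 5.3.1] in the projective case and [Sa2, Thm. 1] or [Mo] in the Kähler case. Statement (H3) follows from them by Deligne's criterion [D1]. We fix any isomorphism as in (H3).

### 2.2. Matsushita's theorem on the fibres

Every irreducible component of every fibre of $\pi$ has dimension $n$, and $\sigma$ pulls back to zero on a resolution of it [Ma, Thm. 1]. In particular, $\mathcal P_i=0$ for $|i|>n$.

### 2.3. Representations of $\mathfrak{sl}_2$

Let $V=\bigoplus_mV_m$ be a finite direct sum in a $\mathbb C$-linear abelian category, and let $E$ be an endomorphism of degree $2$. The following standard conditions are equivalent:

1. $E^m\colon V_{-m}\to V_m$ is an isomorphism for all $m\geq0$.
2. There is an endomorphism $E^-$ of degree $-2$ with $[E,E^-]=m$ on $V_m$.

In that case $E^-$ is determined by the Lefschetz decomposition, and $(E^-)^m\colon V_m\to V_{-m}$ is an isomorphism for $m\ge0$. The Weil element
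$$w=e^{E}e^{-E^-}e^{E}=e^{-E^-}e^{E}e^{-E^-}\tag{1}$$
maps each $V_m$ isomorphically onto $V_{-m}$. Both products in (1) give the action of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\mathrm{SL}_2$.

## 3. Two chain maps

All brackets are graded commutators. On $A$, let $v_j$ be contraction with $v(dt_j)$ and let $f_j$ be wedge product with $f(dt_j)$. We also write $\sigma$ for wedge product with $\sigma$.

Let $\Lambda$ be contraction with the Poisson bivector. If $\sigma=\sum_l dy_l\wedge dz_l$ in Darboux coordinates, then $\Lambda\eta=\sum_l\partial_{z_l}\lrcorner\,(\partial_{y_l}\lrcorner\,\eta)$. Pointwise linear algebra gives
$$[\sigma,\Lambda]=p\ \text{ on }A^{p,q},\qquad[\alpha_j,\Lambda]=v_j,\qquad[L,v_j]=f_j,\qquad[L,f_j]=0.\tag{2}$$

Moreover $[v_j,\alpha_l]=0$. Indeed, $v(dt_j)$ is $\sigma$-orthogonal to the smooth fibres, hence tangent to them. So the function $(\pi^*dt_l)(v(dt_j))$ vanishes on a dense set, and therefore everywhere.

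Extend these operators $S$-linearly to $C$. Each has zero bracket with $\bar\partial$. Hence $\sigma,L,v_j,f_j$ have zero bracket with $d_C$, and they act on $N$. For $\Lambda$ we get instead
$$[d_C,\Lambda]=\sum_jx_jv_j ,\tag{3}$$
an analogue of the Koszul–Brylinski differential [Br]. Thus $\sum x_jv_j$ acts as zero on cohomology. Taking its bracket with $L$, we obtain
$$\sum_jx_jv_j=0\quad\text{and}\quad\sum_jx_jf_j=0\qquad\text{on }N.\tag{4}$$

For a complex $(X,d_X)$ of graded $S$-modules, put $K(X)=X\otimes\bigwedge\mathcal T$, with $\bigwedge^r\mathcal T$ in degree $-r$. Let $\theta_j$ be wedge product with $\partial_j$, and let $\iota_j$ be contraction with $dt_j$. Both act on $X^i\otimes\bigwedge\mathcal T$ with the Koszul sign $(-1)^i$. They therefore anticommute with odd $\mathcal O_B$-linear operators on $X$, and $[\theta_j,\iota_l]=\delta_{jl}$.

Give $K(X)$ the differential $d_X+\delta$, where $\delta=\sum_jx_j\iota_j$. Then $K(X)$ is the direct sum of the subcomplexes
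$$K_k(X)=\bigoplus_rX_{-k-r}\otimes\textstyle\bigwedge^r\mathcal T .$$
The functor $K_k$ preserves quasi-isomorphisms, as one sees from the finite filtration by $r$. By definition, $K_k(N_i[-i])=G_{i,k}$.

On both $K(C)$ and $K(N)$, define
$$Y=\sum_jv_j\theta_j,\qquad Z=\sum_jf_j\theta_j .$$
These operators are independent of the coordinates, because $v(\beta)$ and $f(\beta)$ are $\mathcal O_B$-linear in $\beta$. They commute with $d_C$, and
$$[Y,\iota_j]=v_j,\qquad[Z,\iota_j]=f_j,\qquad[Y,\delta]=\sum_jx_jv_j,\qquad[Z,\delta]=\sum_jx_jf_j.\tag{5}$$
By (4), they are chain maps on $K(N)$. Since $v_j$ maps $C^i_m$ to $C^{i-1}_{m+1}$ and $f_j$ maps $C^i_m$ to $C^{i+1}_m$, their degrees are
$$Y\colon G_{i,k}\to G_{i-1,k-2}[-2],\qquad Z\colon G_{i,k}\to G_{i+1,k-1}.$$

On $K(C)$, equations (3) and (5) give $[\Lambda+Y,\,d_C+\delta]=-\sum x_jv_j+\sum x_jv_j=0$. So we also have a chain map
$$\widetilde\Lambda=\Lambda+Y\colon K_k(C)\to K_{k-2}(C)[-2].$$

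## 4. The Lefschetz theorem for $\sigma$

The next lemma is also in [Sch], where it is proved using strict supports and weights. We give a topological proof.

**Lemma 1.** *The operator $\sigma$ acts as zero on $N$.*

*Proof.* Let $M_b$ be a reduced fibre, and let $X_0\to M_b$ be the disjoint union of resolutions of its components. By resolution of singularities, this extends to a proper hypercovering $X_\bullet\to M_b$ by complex manifolds. By cohomological descent [D2, §§5.3, 6.2], the double complex of smooth forms on $X_\bullet$ computes $H^*(M_b,\mathbb C)$. In this complex, the restriction of $[\sigma]$ is represented by the pullback of $\sigma$ to $X_0$. That pullback is zero by §2.2.

Since $\pi$ is proper, $H^2(M_b,\mathbb C)=\varinjlim_{U\ni b}H^2(\pi^{-1}U,\mathbb C)$. Hence $\sigma=d\gamma$ on $\pi^{-1}(U)$, for some neighbourhood $U$ of $b$ and some smooth $1$-form $\gamma$.

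Wedge product with $\gamma$ is a null-homotopy for $\sigma$ on the unfiltered complex $\mathcal C|_U$. Therefore $\sigma\colon\mathcal P_i\to\mathcal P_{i+2}$ is zero. By (H1), the map $\sigma\colon N_i\to N_{i+2}$ is its associated graded, so it is zero too. ∎

Under (H3), the morphism $\sigma\colon C\to C[2]$ has components in $\operatorname{Ext}^{2-j}(N_i,N_{i+j})$, up to a shift of the internal grading. They vanish for $j>2$ because negative Ext groups vanish, and for $j=2$ by Lemma 1. So $\sigma$ raises the index $i$ by at most one. Applying $K_k$ to the component with $j=1$ gives a morphism in the derived category,
$$\sigma_1\colon G_{i,k}\to G_{i+1,k+2}[2].$$

**Proposition 2.** *In the derived category of $\mathcal O_B$-modules, $[\sigma_1,Y]=k$ on $G_{i,k}$. For $k\ge0$, the morphisms*
$$\sigma_1^k\colon G_{i,-k}\to G_{i+k,k}[2k]\qquad\text{and}\qquad Y^k\colon G_{i,k}\to G_{i-k,-k}[-2k]$$
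*are isomorphisms in that category.*

*Proof.* **Step 1: $\widetilde\Lambda$ represents $\Lambda$.** Project $K(C)=A\otimes S\otimes\bigwedge\mathcal T$ onto $A\otimes S^0\otimes\bigwedge^0\mathcal T$. This gives chain maps
$$\varepsilon\colon K_k(C)\to(A^{k,\bullet},\bar\partial),$$
where $A^{k,q}$ has degree $k+q$.

To see that $\varepsilon$ is a quasi-isomorphism, filter $K_k(C)$ decreasingly by the sum $\ell$ of the symmetric and exterior degrees. This filtration is finite. Its $\ell$-th graded piece is the tensor product of $(A^{k+\ell,\bullet},\bar\partial)$ with the Koszul complex
$$\cdots\to S^{\ell-2}\otimes\textstyle\bigwedge^2\mathcal T\to S^{\ell-1}\otimes\mathcal T\to S^\ell .$$
For $\ell>0$ this is a bounded exact complex of vector bundles, hence locally contractible. So $\ker\varepsilon$ is acyclic.

Together with (H3), this gives
$$\mathbf R\pi_*\Omega_M^{n+k}[n-k]\cong K_k(C)\cong\bigoplus_iG_{i,k}.\tag{6}$$
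In particular, $G_{i,k}$ is acyclic for $|k|>n$.

We have $\varepsilon\sigma=\sigma\varepsilon$. Since $\varepsilon Y=0$, we also have $\varepsilon\widetilde\Lambda=\Lambda\varepsilon$. By (2), it follows that in the derived category
$$[\sigma,\widetilde\Lambda]=k\quad\text{on }K_k(C).\tag{7}$$

**Step 2: the leading term of $\widetilde\Lambda$ is $Y$.** Let $\tau_{\le i}C\subset C$ be the canonical truncation. The operator $v_j$ has degree $-1$ and anticommutes with $d_C$. So it maps $\tau_{\le i}C$ into $\tau_{\le i-1}C$.

The operator $\Lambda$ is not a chain map, but it has degree $-2$. So it maps $\tau_{\le i}C$ into $\bigoplus_{j\le i-2}C^j$. This subsheaf lies in $\tau_{\le i-1}C$, and it is killed by the projection $\tau_{\le i-1}C\to N_{i-1}[1-i]$. We thus have a commutative diagram of chain maps
$$\begin{array}{ccccc}
K_k(C)&\longleftarrow&K_k(\tau_{\le i}C)&\longrightarrow&G_{i,k}\\[2pt]
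\big\downarrow{\scriptstyle\widetilde\Lambda}&&\big\downarrow{\scriptstyle\widetilde\Lambda}&&\big\downarrow{\scriptstyle Y}\\[2pt]
K_{k-2}(C)[-2]&\longleftarrow&K_{k-2}(\tau_{\le i-1}C)[-2]&\longrightarrow&G_{i-1,k-2}[-2].
\end{array}$$

Truncation is functorial on the derived category. So (H3) identifies $K_k(\tau_{\le i}C)$ with $\bigoplus_{j\le i}G_{j,k}$, and it identifies the horizontal arrows with the evident inclusions and projections. Hence, with respect to (6),
$$\widetilde\Lambda=Y+(\text{components lowering }i\text{ by at least }2).$$

**Step 3.** We already know that $\sigma=\sigma_1+(\text{components not raising }i)$. The component of (7) that preserves $i$ is therefore $[\sigma_1,Y]=k$.

Now apply §2.3 to $V_k=\bigoplus_{i,q}\mathcal H^q(G_{i,k})$, with $E=\sigma_1$ and $E^-=Y$. It shows that $\sigma_1^k\colon V_{-k}\to V_k$ and $Y^k\colon V_k\to V_{-k}$ are isomorphisms. Both are homogeneous in $i$ and $q$, so the proposition follows. ∎

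## 5. Proof of Theorem B

By (H2) and §2.3, the operator $L$ on $N$ has a lowering operator $L^-$ and a Weil element $w$.

Consider the adjoint representation of this $\mathfrak{sl}_2$ on the endomorphisms of $N$ over a coordinate chart. By (2), $f_j$ has weight $1$ and is killed by $\operatorname{ad}L$. Hence
$$[L,[L^-,f_j]]=f_j=[L,v_j].$$
Since $\operatorname{ad}L$ is injective in weight $-1$, we get $v_j=[L^-,f_j]$. Thus $f_j$ and $v_j$ transform like the standard basis of $\mathbb C^2$. In particular,
$$[L^-,v_j]=0,\qquad wv_jw^{-1}=f_j.\tag{8}$$

The operators $L$, $L^-$ and $w$ are even and $S$-linear. So they act on $K(N)$ and commute with $\theta_j$ and $\delta$. By (8),
$$wYw^{-1}=Z.$$

The operator $L$ maps $G_{i,k}$ to $G_{i+2,k+1}[2]$, and $L^-$ has the opposite degrees. So $w$ preserves $2k-i$ and changes the sign of $i$. Therefore $w$ and $w^{-1}$ both give isomorphisms of complexes $G_{i,k}\to G_{-i,k-i}[-2i]$.

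For $m=k-i\ge0$, the map $Z^m$ is thus the composition
$$G_{i,k}\xrightarrow{\ w^{-1}\ }G_{-i,m}[-2i]\xrightarrow{\ Y^m\ }G_{-k,-m}[-2k]\xrightarrow{\ w\ }G_{k,i}.$$
The middle arrow is a quasi-isomorphism by Proposition 2. ∎

## 6. Proof of Theorem A

It remains to account for the module structures.

**Lemma 3.** *Let $(V,E)$ satisfy the conditions of §2.3. For every $m\in\mathbb Z$, the composition*
$$V_{\le m}\hookrightarrow V\xrightarrow{\ e^E\ }V\twoheadrightarrow V/V_{<-m}$$
*is an isomorphism.*

*Proof.* By (1), $e^E=e^{E^-}we^{E^-}$. The operator $e^{E^-}$ induces automorphisms of $V_{\le m}$ and of $V/V_{<-m}$. The operator $w$ maps $V_{\le m}$ isomorphically onto $V_{\ge-m}$. ∎

Fix $i$, and consider the complex
$$\mathbf G=\bigoplus_{a,b}G_{a,b}[a+b],$$
with the summand $(a,b)$ in internal degree $a+b-i$. Its differential is $(-1)^{a+b}\delta$.

On $K(N)$, the operators $\iota_j$ and $f_j$ have cohomological degree one. They anticommute with one another and with $\delta$. The operator $\iota_j$ raises $b$ by one, and $f_j$ raises $a$ by one. On $\mathbf G$ they are therefore chain maps of cohomological degree zero and internal degree one. This makes $\mathbf G$ a complex of graded $\Omega_B$-modules in two ways:

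- $\mathbf G'$, where $dt_j$ acts by $\iota_j$;
- $\mathbf G''$, where $dt_j$ acts by $\iota_j+f_j$.

The chain map $Z$ preserves both degrees, and $Z^{n+1}=0$. From $[Z,\iota_j]=f_j$ and $[Z,f_j]=0$ we get $e^Z\iota_j=(\iota_j+f_j)e^Z$. Hence
$$e^Z\colon\mathbf G'\to\mathbf G''$$
is an isomorphism of complexes of graded $\Omega_B$-modules.

For $c\in\mathbb Z$, let $U_c\subset\mathbf G'$ be the sum of the summands with $a\le c$. Let $Q_c$ be the quotient of $\mathbf G''$ by the summands with $b>c$. Both are complexes of graded $\Omega_B$-modules, and $e^Z$ induces an $\Omega_B$-linear chain map
$$\Phi_c\colon U_c\to Q_c .$$

**Claim.** *Every $\Phi_c$ is a quasi-isomorphism.*

Fix integers $s$ and $q$, and grade $V=\bigoplus_{a+b=s}\mathcal H^q(G_{a,b})$ by $a-b$. Theorem B says that $(V,Z)$ satisfies condition 1 of §2.3. Put $m=2c-s$. Then $a\le c$ means $a-b\le m$, and $b>c$ means $a-b<-m$. So the corresponding part of the map induced by $\Phi_c$ on cohomology is the map of Lemma 3. This proves the claim.

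As complexes of graded $\Omega_B$-modules, we have a decomposition and an exact sequence
$$U_i=U_{i-1}\oplus\mathrm{Row}_i,\qquad 0\to\mathrm{Col}_i\to Q_i\to Q_{i-1}\to0 .$$
In the first, $\iota_j$ acts on $\mathrm{Row}_i$ as $(-1)^i$ times the usual contraction. Multiplying the $k$-th summand by $(-1)^{ik}$ removes this sign. In the second, $\iota_j$ vanishes on the summands of $Q_i$ with $b=i$, so $dt_j$ acts there by $f_j$, as required.

Define
$$W_i=\operatorname{Cone}\bigl(\Phi_i|_{U_{i-1}}\colon U_{i-1}\to Q_i\bigr).$$
Compose $\Phi_i|_{\mathrm{Row}_i}$ and the inclusion $\mathrm{Col}_i\subset Q_i$ with the canonical map $Q_i\to W_i$. This gives morphisms of complexes of graded $\Omega_B$-modules
$$\mathrm{Row}_i\longrightarrow W_i\longleftarrow\mathrm{Col}_i .$$
The cone of the left arrow is $\operatorname{Cone}(\Phi_i)$. The right arrow is injective, with cokernel $\operatorname{Cone}(\Phi_{i-1})$. Both complexes are acyclic by the claim, so both arrows are quasi-isomorphisms. Since $\mathrm{Col}_i$ is bounded with coherent terms, this is an isomorphism in $D^b_{\mathrm{coh}}G(\Omega_B)$. ∎

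## 7. The action of $\mathfrak{sl}_3$

Theorem B contains the Shen–Yin symmetry, and Proposition 2 contains Schnell's symplectic relative hard Lefschetz theorem. His $\mathfrak{sl}_3$-action also follows quickly.

**Corollary 4.** *Let $h$ and $H$ act on $G_{i,k}$ by $i$ and $k$. As morphisms in the derived category between even shifts of the $G_{i,k}$, the $\mathfrak{sl}_2$-triples $(L,h,L^-)$ and $(Y,-H,\sigma_1)$ satisfy the Serre relations of $\mathfrak{sl}_3$.*

*Proof.* The relations involving $h$ and $H$ express the degrees of the operators. The relation $[L^-,Y]=0$ follows from (8). The relation $[L,\sigma_1]=0$ is the component of the identity $[L,\sigma]=0$ on $C$ that raises $i$ by three.

Consequently, each raising or lowering operator of one triple is, for the other triple, a lowest weight vector of weight $-1$ or a highest weight vector of weight $1$. Only finitely many weights occur, so it generates a representation of dimension at most two. This gives the remaining relations. ∎
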